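\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\mathbbm{1}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Soliton Resolution]{Soliton Resolution around Large Ground States of the Discrete Laguerre NLS}
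\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing Schr\"odinger equation for the discrete Laguerre operator with nonlinearity $|\psi|^{2\sigma}\psi$, $\sigma\in\N$. We prove that its ground state solitons of large frequency are asymptotically stable in $\ell^2$, as predicted by Krueger and Soffer. For $\sigma\ge2$ the perturbation need not be small: for every $R$, all solutions starting in the energy ball of radius $R$ around a sufficiently large ground state resolve into one ground state and a free wave.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time behavior of the nonlinear Schr\"odinger equation
\be\label{eq:nls}
\I\dot\psi_n=(H\psi)_n-|\psi_n|^{2\sigma}\psi_n,\qquad (t,n)\in\R\times\N_0,\quad \sigma\in\N,
\ee
where $H$ is the discrete Laguerre operator in $\ell^2(\N_0)$,
\be\label{eq:H}
(Hy)_n=(2n+1)y_n-(n+1)y_{n+1}-ny_{n-1}.
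\ee
The substitution $\psi_n\mapsto(-1)^n\psi_n$ turns $H$ into the operator $H_0$ of \cite{kt} and does not affect the nonlinearity.

Equation \eqref{eq:nls} describes radial waves on the noncommutative plane \cite{cfw,gms}. Krueger and Soffer constructed its ground state solitons of large frequency \cite{ks1}, proved weighted decay estimates for the linearized flow \cite{ks2,ks3}, and outlined how asymptotic stability should follow. Motivated by this problem, Kostenko and Teschl \cite{kt} found the sharp dispersive estimate for $\E^{-\I tH}$. The linear theory and the related inequalities for Jacobi polynomials were developed further in \cite{kkt,ya} and very recently in \cite{bl,li}. To our knowledge, the nonlinear stability problem has remained open. We solve it, and for $\sigma\ge2$ we determine the asymptotics of solutions far outside the perturbative regime.

To state the results, let $\ell^p_s$ be the space with norm $\|((n+1)^sy_n)\|_{\ell^p}$, and let $\mathfrak h$ be the form domain of $H$, on which $\jb{Hy,y}=\sum_n(n+1)|y_{n+1}-y_n|^2$. The nonlinearity is locally Lipschitz on $\ell^2$ and on $\mathfrak h$, and mass and energy are conserved. Hence \eqref{eq:nls} is globally well posed in both spaces. For large $\omega$, the ground state soliton is $\E^{\I\omega t}\phi_\omega$, where $\phi_\omega$ is the positive solution of $(H+\omega)\phi=\phi^{2\sigma+1}$ which is close to $\omega^{1/(2\sigma)}\delta_0$ (see Lemma \ref{lem:sol}). We say that a solution $\psi$ \emph{resolves} if there are $\omega_+$, $\psi_+\in\ell^2$ and a real function $\vartheta$ with $\dot\vartheta(t)\to\omega_+$ such that
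\be\label{eq:resolve}
\lim_{t\to+\infty}\big\|\psi(t)-\E^{\I\vartheta(t)}\phi_{\omega_+}-\E^{-\I tH}\psi_+\big\|_{\ell^2}=0.
\ee
Our main result is the following.

\begin{theorem}\label{thm:large}
Let $\sigma\ge2$. For every $R>0$ there is $\omega_R$ with the following property. If $\omega\ge\omega_R$ and $f\in\mathfrak h$ satisfies
\be\label{eq:ball}
\|f\|_{\ell^2}^2+\omega^{-1}\jb{Hf,f}\le R^2,
\ee
then the solution of \eqref{eq:nls} with $\psi(0)=\phi_\omega+f$ resolves.
\end{theorem}

For small perturbations we need neither $\sigma\ge2$ nor finite energy.

\begin{theorem}\label{thm:small}
Let $\sigma\in\N$. There are $\omega_0,\delta_*,C>0$ such that for $\omega\ge\omega_0$ and $\|f\|_{\ell^2}\le\delta_*$ the solution with $\psi(0)=\phi_\omega+f$ resolves, and
\be\label{eq:orbital}
\|\psi_+\|_{\ell^2}+\sup_{t\ge0}\inf_{\vartheta\in\R}\|\psi(t)-\E^{\I\vartheta}\phi_\omega\|_{\ell^2}\le C\|f\|_{\ell^2}.
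\ee
\end{theorem}

Together they exclude breathers and all other bound states from the balls \eqref{eq:ball}.

\begin{corollary}\label{cor:compact}
If $\omega_R$ is large enough, then every solution in Theorem \ref{thm:large} whose forward orbit is relatively compact in $\ell^2$ is a ground state soliton, up to a constant phase.
\end{corollary}

Theorem \ref{thm:small} is the statement predicted in \cite{ks3}. Its proof uses an idea of Maeda and Yoneda \cite{my}, who treated the discrete Laplacian on $\Z$ with $\sigma=3$ (see also \cite{bam}): a site of large amplitude acts as a Dirichlet boundary condition.

Theorem \ref{thm:large} cannot be obtained in this way. As $\omega\to\infty$, the sites $n\ge1$ formally obey \eqref{eq:nls} with the boundary condition $\psi_0=0$. That equation has solitons of its own, and its large data dynamics is not understood. The theorem says that the large soliton eventually destroys every such structure. No spectral, genericity or Fermi golden rule hypothesis is made.

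Soliton resolution for large data is known for integrable equations (see, e.g., \cite{ggm}) and for some equations with special structure, such as energy-critical wave equations \cite{dkm}. For non-integrable Schr\"odinger equations with a power nonlinearity one can in several settings split off a free wave \cite{swu,tao}, but identifying the remaining part is a well-known open problem. We know of no earlier theorem for such an equation that does this for arbitrary large perturbations of a soliton.

We follow the strategy of Komech and Komech \cite{kk} and study limits $u$ of the translates $\psi(\cdot+t_k)$ as $t_k\to\infty$. Such a limit does not radiate, which means that
\[
\sum_{n\ge0}L_n(\I\partial_t)\big(|u_n|^{2\sigma}u_n\big)
\]
has no positive frequencies. Here $L_n$ are the Laguerre polynomials. In \cite{kk} the argument ends with the Titchmarsh theorem, which is not available here, since the spectral gap is unbounded and the nonlinearity acts at every site. Instead we use the large site as a probe. It oscillates like $a\E^{\I\mu t}$, with $\mu\approx a^{2\sigma}$, and drives the site $n=1$. There the nonlinearity mixes this oscillation with the unknown remainder and produces the harmonic $\E^{-2\I\mu t}$, which contributes a term of size $|u_1|^{2\sigma-1}a^2/\mu$ to the sum. We show that all other sites together contribute less, so $u_1$ must be small. This is a form of the radiation damping discovered in \cite{sig,sw}, but without any expansion in the size of the remainder.

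The main difficulty is that $L_n(2\mu)$ becomes exponentially large in $\mu$. The distant sites must therefore be controlled with exponential precision, although initially only the size of the remainder is known. We achieve this with frequency weights that depend on the site. That high frequencies of a limit trajectory are controlled by its low frequencies is a familiar principle in the theory of attractors \cite{hr}.

Our results concern large $\omega$ only and give no rate of convergence. The proof of Theorem \ref{thm:large} uses $\sigma\ge2$ in an essential way, and we do not know whether it holds in the mass-critical case $\sigma=1$.

The paper is organized as follows. Section \ref{sec:lin} derives the linear estimates from the two kernel bounds of \cite{kt}, and Section \ref{sec:small} proves Theorem \ref{thm:small}. In Section \ref{sec:limit} we introduce limit trajectories, and Section \ref{sec:weights} contains the weighted estimates. Theorem \ref{thm:large} and Corollary \ref{cor:compact} are proved in Section \ref{sec:main}.

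\section{Linear estimates}\label{sec:lin}

We write $\jb t=(1+t^2)^{1/2}$ and $D=\I\partial_t$, so that a Fourier multiplier $M(D)$ maps $\E^{-\I\lam t}$ to $M(\lam)\E^{-\I\lam t}$. Fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$ and put $P_\lam=1-\chi(D/\lam)$. The norm $\|\cdot\|_\infty$ always refers to the time variable. The Cauchy--Schwarz inequality gives
\be\label{eq:sob}
|y_n|^2\le2(n+1)^{-1/2}\|y\|_{\ell^2}\jb{Hy,y}^{1/2},\qquad y\in\mathfrak h.
\ee

The sequence $(L_n(\lam))_n$ solves $Hy=\lam y$. We recall from \cite{sz} that the zeros of $L_n$ lie in $(0,4n+2)$ and that
\be\label{eq:lag}
|L_n(\lam)|\le\E^{\lam/2},\qquad \lam L_n'(\lam)=n(L_n(\lam)-L_{n-1}(\lam)),\qquad\lam\ge0.
\ee
By \cite[Lemma 2.3, Theorems 1.1 and 1.3]{kt}, which rest on the inequalities of Haagerup and Schlichtkrull \cite{hs}, the kernel of $U(t)=\E^{-\I tH}$ satisfies
\begin{gather}
U_{nm}(t)=\int_0^\infty\E^{-\I t\lam}L_n(\lam)L_m(\lam)\E^{-\lam}d\lam,\label{eq:U}\\
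|U_{nm}(t)|\le\jb t^{-1},\qquad |U_{nm}(t)|\lesssim|t|^{-1/2}(n+m+1)^{-1/4}.\label{eq:disp}
\end{gather}
For $\im z>0$ the kernel of $(H-z)^{-1}$ is
\be\label{eq:G}
G_{nm}(z)=\I\int_0^\infty\E^{\I zt}U_{nm}(t)\,dt=L_{\min(n,m)}(z)\Psi_{\max(n,m)}(z),\qquad\Psi_n=G_{n0}.
\ee
We use the same notation for the boundary values, which are smooth on $\R\setminus\{0\}$.

\begin{lemma}\label{lem:bern}
We have $U_{00}(t)=(1+\I t)^{-1}$ and
\[
|U_{nm}-U_{00}|\le2(n+m)\jb t^{-2},\qquad|\dot U_{nm}-\dot U_{00}|\le4(n+m)\jb t^{-3}.
\]
\end{lemma}

\begin{proof}
Let $w=(1+\I t)^{-1}$. By \eqref{eq:U}, $U_{nm}=w\Pi(w)$ with a polynomial $\Pi$ of degree $n+m$ and $\Pi(0)=1$. By \eqref{eq:disp}, $|\Pi|\le1$ on the circle $|w-\frac12|=\frac12$. Bernstein's inequality gives $|\Pi'|\le2(n+m)$ on the disc bounded by this circle. Now use $|w|=\jb t^{-1}$ and $\dot w=-\I w^2$.
\end{proof}

The kernel becomes integrable in time once its low frequencies are removed. Put $U^\pm=\pm\I\id_{\pm t>0}U$ and, for the rest of the paper, $\eps=1/36$.

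\begin{lemma}\label{lem:high}
For $\lam>0$,
\[
\int_\R\sup_{n,m}(n+m+1)^{-\eps}|P_\lam U^\pm_{nm}(t)|\,dt\lesssim\lam^{-2/9}+\lam^{-1}.
\]
\end{lemma}

\begin{proof}
Let $d=n+m+1$. The difference $|U^\pm_{nm}(t)-U^\pm_{nm}(t-s)|$ is at most $2$ for $|t|\le2|s|$. For $|t|>2|s|$, \eqref{eq:disp} and Lemma \ref{lem:bern} bound it by a constant times
\begin{multline*}
\min\big\{d^{-1/4}|t|^{-1/2},\ |s|\jb t^{-2}+|s|d\jb t^{-3}\big\}\\
\le|s|^{1/2}|t|^{-1/4}\jb t^{-1}+|s|^{2/9}d^{\eps}|t|^{-7/18}\jb t^{-2/3}.
\end{multline*}
After division by $d^\eps$, the supremum over $n,m$ thus has integral $\lesssim|s|^{2/9}+|s|$ in $t$. Integrate this against the kernel of $\chi(D/\lam)$.
\end{proof}

Let $H^D$ be the restriction of $H$ to $\ell^2(\N)$, that is, with the boundary condition $y_0=0$. On a given time interval put
\[
\|\eta\|_X=\|\eta\|_{L^\infty\ell^2}+\|\eta\|_{L^4\ell^4}+\|\eta\|_{L^4\ell^\infty_{1/8}}+\sup_n\frac{\|\eta_n\|_{L^2}}{n+1}.
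\]
Let $X'$ be the sum of $L^1\ell^2$, $L^{4/3}\ell^{4/3}$ and the space with norm $\sum_n(n+1)\|g_n\|_{L^2}$.

\begin{lemma}\label{lem:str}
With constants independent of the interval $[T,T']$:
\begin{itemize}
\item[(i)] $\|\int_T^{T'}U(-t)g(t)\,dt\|_{\ell^2}\lesssim\|g\|_{X'}$.
\item[(ii)] If $\I\dot\eta=H^D\eta+g$, then $\|\eta\|_X\lesssim\|\eta(T)\|_{\ell^2}+\|g\|_{X'}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:disp}, $U(t)$ has norm $\lesssim|t|^{-1/2}$ from $\ell^{4/3}$ to $\ell^4$ and from $\ell^1_{-1/8}$ to $\ell^\infty_{1/8}$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality bound $U(t)f$ in $L^4\ell^4\cap L^4\ell^\infty_{1/8}$. Also $\|(Uf)_n\|_{L^2}\lesssim\|f\|_{\ell^2}$, since $L_n^2\E^{-\lam}\le1$. Duality gives (i).

For (ii), let $r_{nm}=G_{nm}-G_{00}$. Lemma \ref{lem:bern} and an integration by parts give $|r_{nm}(z)|\lesssim(n+m)/(1+|z|)$ for $\im z>0$. The function $G_{00}(z)=\int_0^\infty\E^{-\lam}(\lam-z)^{-1}d\lam$ has no zeros in the closed upper half-plane, tends to infinity at $0$, and is asymptotic to $-1/z$ at infinity. Hence $|G_{00}|\gtrsim(1+|z|)^{-1}$, and the resolvent kernel of $H^D$ satisfies
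\[
G^D_{nm}=G_{nm}-\frac{G_{n0}G_{0m}}{G_{00}}=r_{nm}-r_{n0}-r_{0m}-\frac{r_{n0}r_{0m}}{G_{00}}=O(nm).
\]
By the spectral theorem and Plancherel's theorem,
\be\label{eq:kato}
\|\eta_n\|_{L^2}\lesssim n\Big(\|\eta(T)\|_{\ell^2}+\sum_mm\|g_m\|_{L^2}\Big).
\ee
If $g=0$, then $\eta$, extended by $\eta_0=0$, solves $\I\dot\eta=H\eta+\eta_1\delta_0$. So \eqref{eq:kato}, (i), the free estimates and the Christ--Kiselev lemma \cite{ck} prove (ii) for $g=0$. The remaining inhomogeneous estimates follow from this case by Minkowski's inequality for $g\in L^1\ell^2$, by duality for the norm $L^\infty\ell^2$, and by the Christ--Kiselev lemma for the time exponents $\frac43\to2$, $\frac43\to4$ and $2\to4$.
\end{proof}

\section{Solitons and small perturbations}\label{sec:small}

Write $F(z)=|z|^{2\sigma}z$. It is convenient to parametrize the solitons by their intensity at $n=0$.

\begin{lemma}\label{lem:sol}
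There are $I_0$ and a $C^1$ map $[I_0,\infty)\ni I\mapsto(\omega(I),\varphi(I))\in\R\times\ell^\infty_3$ such that $\varphi>0$, $\varphi_0=1$, $(H+\omega)\varphi=I^\sigma\varphi^{2\sigma+1}$ and
\be\label{eq:sol}
\omega=I^\sigma-1+\varphi_1,\qquad\varphi_n+I|\partial_I\varphi_n|\lesssim I^{-\sigma}n^{-3},\quad n\ge1.
\ee
The functions $\omega(I)$ and $I\|\varphi(I)\|_{\ell^2}^2$ have derivatives at least $\frac12$.
\end{lemma}

\begin{proof}
For large $\omega$ the sequence $h_n=n^{-3}$ satisfies $(H^D+\omega)h\ge\omega h/2$. So the positivity preserving operator $(H^D+\omega)^{-1}$ has norm $O(1/\omega)$ on $\ell^\infty_3(\N)$. The equation at $n=0$ is the formula for $\omega$. The other equations say that $(\varphi_n)_{n\ge1}$ is a fixed point of
\[
v\mapsto(H^D+I^\sigma-1+v_1)^{-1}(\delta_1+I^\sigma v^{2\sigma+1}).
\]
For large $I$ this map is a contraction of $\{v\ge0:\|v\|_{\ell^\infty_3}\le CI^{-\sigma}\}$, and its derivative in $I$ is $O(I^{-\sigma-1})$. All claims follow.
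\end{proof}

We set $\phi_{\omega(I)}=\sqrt I\varphi(I)$. The same map is a contraction in $\ell^\infty$, so these are the solitons of \cite{ks1}.

Put $\Phi(b)=b\,\varphi(|b|^2)$ for complex $b$. Given a solution $\psi$, let $b=\psi_0$ and, as long as $|b|^2\ge I_0$,
\[
\eta=\psi-\Phi(b).
\]
Then $\eta_0=0$, and the equation at $n=0$ reads $\dot b=\I\omega(|b|^2)b+\I\eta_1$. Since $\Phi$ commutes with phase rotations, the other equations become
\[
\I\dot\eta=H^D\eta+g,\qquad g_n=F(\Phi_n)-F(\Phi_n+\eta_n)-\I\,d\Phi_n(b)[\I\eta_1],
\]
where $d\Phi$ is the real differential. By \eqref{eq:sol},
\be\label{eq:g}
|g_n|\lesssim|b|^{-2\sigma}\big(n^{-3}|\eta_1|+n^{-6}|\eta_n|\big)+|\eta_n|^{2\sigma+1}.
\ee
On compact intervals $g\in L^1\ell^2$, so $\|\eta\|_X$ is finite and continuous in the endpoints. After increasing $I_0$, the linear terms in \eqref{eq:g} can be absorbed in Lemma \ref{lem:str}. Thus on every interval $[T,T']$ on which $|b|^2\ge I_0$,
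\be\label{eq:boot}
\|\eta\|_X\lesssim\|\eta(T)\|_{\ell^2}+\big\||\eta|^{2\sigma+1}\big\|_{X'}.
\ee
We also note that
\be\label{eq:L43}
\big\||\eta|^{2\sigma+1}\big\|_{L^{4/3}\ell^{4/3}}\le\|\eta\|_{L^\infty\ell^2}^{2\sigma-2}\|\eta\|_{L^4\ell^4}^3\le\|\eta\|_X^{2\sigma+1},
\ee
and that the conserved mass is
\be\label{eq:mass}
\|\psi\|_{\ell^2}^2=I\|\varphi(I)\|_{\ell^2}^2+2\re\jb{\Phi(b),\eta}+\|\eta\|_{\ell^2}^2,\qquad I=|b|^2.
\ee

\begin{lemma}\label{lem:scat}
If $|b|^2\ge I_0$ and $\|\eta\|_X<\infty$ on $[T,\infty)$, then $\psi$ resolves and $\|\psi_+\|_{\ell^2}\le\|\eta\|_X$.
\end{lemma}

\begin{proof}
We have $\I\dot\eta=H\eta+\eta_1\delta_0+g$, and the source lies in $X'$ by \eqref{eq:g} and \eqref{eq:L43}. By Lemma \ref{lem:str}(i), $U(-t)\eta(t)$ converges to some $\psi_+$. In particular $\eta(t)\to0$ weakly and $\|\eta(t)\|_{\ell^2}$ converges. By \eqref{eq:mass} and Lemma \ref{lem:sol}, $I(t)$ has a limit $I_+$. Writing $b=\sqrt I\E^{\I\vartheta}$, we get $\dot\vartheta=\omega(I)+\re(\eta_1/b)\to\omega(I_+)$, and \eqref{eq:resolve} follows.
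\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The map $\Phi$ is uniformly Lipschitz, so $\|\eta(0)\|_{\ell^2}\lesssim\|f\|_{\ell^2}$. As long as $|b|^2\ge I_0$, \eqref{eq:boot}, \eqref{eq:L43} and continuity give $\|\eta\|_X\lesssim\|f\|_{\ell^2}$. Since $\eta_0=0$, \eqref{eq:sol} and \eqref{eq:mass} then give $|I(t)-I(0)|\lesssim\|f\|_{\ell^2}$. So for large $\omega_0$ the condition $|b|^2\ge I_0$ never fails. Lemma \ref{lem:scat} applies, and the same bounds give \eqref{eq:orbital}.
\end{proof}

\section{Limit trajectories}\label{sec:limit}

From now on $\sigma\ge2$ and $\psi$ is a solution as in Theorem \ref{thm:large}. We put
\[
a=\|\psi\|_{\ell^2},\qquad\mu=a^{2\sigma},
\]
so that $\mu\asymp\omega$ is large and $a\le\mu^{1/4}$. Unless stated otherwise, implicit constants depend only on $\sigma$ and $R$.

\begin{lemma}\label{lem:apriori}
For all $t$ we have $\sum_{n\ge1}|\psi_n(t)|^2\lesssim1$ and $\jb{H\psi(t),\psi(t)}\lesssim\mu$.
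\end{lemma}

\begin{proof}
Let $\rho=\sum_{n\ge1}|\psi_n|^2$. The quantity
\[
\jb{H\psi,\psi}+\frac1{\sigma+1}\Big(a^{2\sigma+2}-\sum_n|\psi_n|^{2\sigma+2}\Big)
\]
is conserved. The bracket is nonnegative and at most $(\sigma+1)\mu\rho$, so by \eqref{eq:ball} this quantity is $O(\mu)$. If $\rho\le a^2/2$, the bracket is at least $a^{2\sigma+2}-a^2(a^2-\rho)^\sigma\ge\mu\rho$. The claim follows by continuity.
\end{proof}

By the Arzel\`a--Ascoli theorem, every sequence of times tending to $+\infty$ has a subsequence $t_k$ such that $\psi_n(t+t_k)\to u_n(t)$ locally uniformly on $\R$ for each $n$. We call $u$ a \emph{limit trajectory} and write $F_n=F(u_n)$. It solves $(H-D)u=F$ at every site, each $u_n$ is smooth with bounded derivatives, and
\be\label{eq:ubounds}
|u_0|^2=a^2+O(1),\qquad\sum_{n\ge1}|u_n|^2\lesssim1,\qquad\|u_n\|_\infty\le C_\mu(n+1)^{-1/4}.
\ee
The last bound comes from \eqref{eq:sob} and holds for $\psi$ as well. It is used only to ensure that certain quantities are finite. In particular, $\sum_m(m+1)^\eps\|F_m\|_\infty<\infty$.

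The truncated sequence $\tilde u=\id_{n\ge3}u$ solves $(H-D)\tilde u=\tilde F$ with
\[
\tilde F=\id_{n\ge3}F+3u_2\delta_3-3u_3\delta_2.
\]
For real $\lam\neq0$ define $K_{nm}=L_n\Psi_m-\Psi_nL_m$. As a function of $n$ it solves $(Hy)_n=\lam y_n$ for $n\ge1$, with $K_{mm}=0$ and $K_{m-1,m}=-1/m$. In particular, it is real.

\begin{lemma}\label{lem:nonrad}
Every limit trajectory satisfies the following identities, with uniformly convergent series.
\begin{itemize}
\item[(i)] $P_\lam u_n=\sum_m(P_\lam U^+_{nm})*F_m$ for $\lam>0$, and likewise for $\tilde u,\tilde F$. In particular, $\beta(D)u_n=\sum_m(\beta G_{nm})(D)F_m$ for $\beta\in C_c^\infty(\R\setminus\{0\})$.
\item[(ii)] For $\beta\in C_c^\infty(0,\infty)$,
\begin{gather}
\sum_{m\ge0}(\beta L_m)(D)F_m=0,\label{eq:nonrad}\\
\beta(D)u_n=\sum_{m>n}(\beta K_{nm})(D)F_m.\label{eq:volterra}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
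(i) Duhamel's formula reads $\id_{t>0}\psi=\id_{t>0}U\psi(0)+U^+*(\id_{t>0}F(\psi))$. Apply $P_\lam$ and evaluate the $n$th component at $t+t_k$. The first term tends to zero because $H$ has absolutely continuous spectrum. The second converges by Lemma \ref{lem:high} and dominated convergence. The proof for $\tilde u$ is the same.

(ii) Since $\beta(D)U(t)=\beta(H)U(t)$, Duhamel's formula gives
\[
\I\sum_m\int_0^T(\beta(D)U_{0m})(t-s)F(\psi_m(s))\,ds=\Big(\beta(H)U(t)\big[U(-T)\psi(T)-\psi(0)\big]\Big)_0.
\]
We have $\beta(D)=\beta(D)P_\lam$ for small $\lam$, so by Lemma \ref{lem:high} the left side converges absolutely as $T\to\infty$. The square bracket converges weakly along a subsequence. Hence the limit of the left side equals $(\beta(H)U(t)y)_0$ for some $y\in\ell^2$, and it tends to zero as $t\to\infty$. Replacing $t$ by $t+t_k$ gives $\sum_m(\beta(D)U_{0m})*F_m=0$. By \eqref{eq:U} this is \eqref{eq:nonrad} with $\beta\E^{-\lam}$ in place of $\beta$, and $\beta$ is arbitrary. Finally, subtract \eqref{eq:nonrad} for $\beta\Psi_n$ from the formula in (i) and use \eqref{eq:G} to get \eqref{eq:volterra}.
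\end{proof}

Next we obtain spatial decay which is uniform in $\mu$. Let $\Delta_hf=(f(\cdot+h)-f)/h$.

\begin{lemma}\label{lem:decay}
For $n\ge3$ and $\lam\ge1$,
\be\label{eq:decay}
\|\chi(D/\lam)u_n\|_\infty\lesssim(\lam/n)^{1/4},\qquad\|u_n\|_\infty\lesssim n^{-7/36}.
\ee
\end{lemma}

\begin{proof}
The sequence $v=\chi(D/\lam)\tilde u$ satisfies $\|v(t)\|_{\ell^2}\lesssim1$. Moreover, $Hv=Dv+\chi(D/\lam)\tilde F$ has $\ell^2$ norm $O(\lam)$. So \eqref{eq:sob} gives the first bound.

By \eqref{eq:ubounds} the quantities
\[
\Gamma=1+\sup_t\sum_{m\ge1}m^{2\eps}|u_m(t)|^4,\qquad Z_h=\sup_{n\ge3}n^{-\eps}\|\Delta_hu_n\|_\infty
\]
are finite. The equation shows that $\dot u_2$ and $\dot u_3$ are $O(1)$. Hence $\sum_m(m+1)^\eps|\Delta_h\tilde F_m(t)|\lesssim1+\Gamma Z_h$, and Lemmas \ref{lem:high} and \ref{lem:nonrad}(i) give
\[
Z_h\lesssim\lam+\lam^{-2/9}(1+\Gamma Z_h),\qquad\lam\ge1.
\]
Taking $\lam=C\Gamma^{9/2}$ and then $h\to0$, we obtain $\|\dot u_n\|_\infty\lesssim\Gamma^{9/2}n^\eps$. Therefore $\|u_n\|_\infty\lesssim(\lam/n)^{1/4}+\Gamma^{9/2}n^\eps/\lam$ for all $\lam\ge1$. The choice $\lam=\Gamma^{18/5}n^{2/9}$ gives $\|u_n\|_\infty\lesssim\Gamma^{9/10}n^{-7/36}$. Since also $|u_n|\lesssim1$, it follows that $n^\eps|u_n|\lesssim\Gamma^{9/70}$. By the $\ell^2$ bound, $\Gamma\lesssim\Gamma^{9/35}$. Thus $\Gamma\lesssim1$.
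\end{proof}

\section{Weighted estimates}\label{sec:weights}

We measure functions of $t$ in weighted Wiener amalgam norms. Choose a real even $\chi_0\in C_c^\infty(-1,1)$ whose integer translates $\chi_j=\chi_0(\cdot-j)$ sum to one. For $f\in L^\infty(\R)$ and $W:\Z\to[0,\infty)$ put $f^j=\chi_j(D)f$ and
\[
[f]_W=\sup_t\Big(\sum_{j\in\Z}W(j)^2|f^j(t)|^2\Big)^{1/2},\qquad[f]=[f]_1.
\]

\begin{lemma}\label{lem:norms}
The following hold with absolute constants.
\begin{itemize}
\item[(i)] $[f]\asymp\sup_s\|f\|_{L^2(s,s+1)}$.
\item[(ii)] Let $T\ge1$ and let $M_j\in C^1[j-2,j+2]$ satisfy $W_1(j)|M_j|\le\alpha W_2(j)$ and $W_1(j)|M_j'|\le\alpha TW_2(j)$. Then
\[
\sup_t\Big(\sum_jW_1(j)^2|M_j(D)f^j(t)|^2\Big)^{1/2}\lesssim\alpha T^{1/2}[f]_{W_2}.
\]
\item[(iii)] Let $W$ be even, $W(0)=1$, $W(1)\le\E^3$, and let $\log W$ be nondecreasing and concave on $\N_0$. Then $[\bar f]_{\jb jW}=[f]_{\jb jW}$ and $[fg]_{\jb jW}\lesssim[f]_{\jb jW}[g]_{\jb jW}$.
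\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $f^j(t)=\int\E^{-\I js}k(s)f(t-s)\,ds$ with a fixed Schwartz function $k$. Parseval's identity for the $2\pi$-periodization of $k(s)f(t-s)$ gives one inequality. For the other, take a Schwartz function $\rho$ with compactly supported Fourier transform and $|\rho|\ge1$ on $[0,1]$, and use that the functions $\rho(\cdot-s)f^j$ are almost orthogonal.

(ii) Multiply $M_j$ by a translate of a fixed cutoff which equals one on $[j-1,j+1]$. Then $M_j(D)f^j=k_j*f^j$, and $W_1(j)\|\jb{\cdot/T}k_j\|_{L^2}\lesssim\alpha W_2(j)$ by Plancherel's theorem. Hence
\[
W_1(j)^2|k_j*f^j(t)|^2\lesssim\alpha^2\int\jb{s/T}^{-2}W_2(j)^2|f^j(t-s)|^2ds.
\]
Now sum over $j$.

(iii) The first claim holds because $\chi_0$ is real and even. Next, $(fg)^j=\chi_j(D)\sum_{|k+l-j|\le2}f^kg^l$, and the modulus of the kernel of $\chi_j(D)$ does not depend on $j$. Since $W$ is submultiplicative, $\jb jW(j)\lesssim(\jb k+\jb l)W(k)W(l)$ in this sum. Apply Young's inequality $\ell^2*\ell^1\subset\ell^2$ at each time, and use $\jb k^{-1}\in\ell^2$.
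\end{proof}

Solutions of the Laguerre recursion are controlled by a discrete Sonin function.

\begin{lemma}\label{lem:sonin}
Let $\lam$ be larger than an absolute constant, and let $y$ be a real solution of $(Hy)_n=\lam y_n$, $n\ge1$. Put $p_n=(n+1)(y_{n+1}-y_n)$ and
\be\label{eq:S}
S_n=p_n^2+\lam(n+1)y_ny_{n+1}=\Big(p_n+\frac\lam2y_n\Big)^2+\lam\Big(n+1-\frac\lam4\Big)y_n^2.
\ee
Then $S_n$ is nondecreasing. For $n,m\ge\lam$ we have $S_n\asymp p_n^2+\lam ny_n^2$ and $S_n/\sqrt n\asymp S_m/\sqrt m$.
\end{lemma}

\begin{proof}
The recursion reads $p_n-p_{n-1}=-\lam y_n$, and a direct computation gives $S_n-S_{n-1}=\lam y_n^2$. For $n\ge\lam$ the first equivalence follows from \eqref{eq:S}. It shows that $\tilde S_n=S_n+\frac12y_{n+1}p_n$ equals $S_n(1+O((\lam n)^{-1/2}))$. Since $y_{n+1}p_n-y_np_{n-1}=p_n^2/(n+1)-\lam y_n^2$, we get
\[
\tilde S_n-\tilde S_{n-1}=\frac{S_n-\lam y_np_n}{2(n+1)}=\tilde S_n\Big(\frac1{2n}+O\big(\lam^{1/2}n^{-3/2}\big)\Big).
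\]
The error terms have a bounded sum over $n\ge\lam$.
\end{proof}

We now define the weights. They depend on an integer $c\ge2$ and on real numbers $N\ge1$ and $0\le\Lambda\le N$. For $j\in\Z$ and $n\ge c$ put
\begin{gather*}
\kappa=\min\{|j|,\Lambda\},\qquad\theta_m=\Big(1-\frac mN\Big)_+,\qquad\gamma_n=\prod_{m=1}^n\Big(1+\frac1{4m}\Big)\asymp n^{1/4},\\
V_n(j)=\min\Big\{\E^{2|j|},\prod_{c<m\le n}\Big(1+\frac{\kappa\theta_m}{m+1/4}\Big)\Big\},\qquad w_n(j)=\gamma_nV_n(j).
\end{gather*}
The function $\log V_n$ is nondecreasing and concave in $|j|$, and it is bounded in $n$ and $j$ because at most $N$ factors differ from one. For $n\le|j|$ the product is at most $(n+|j|)^n/n!\le\E^{2|j|}$. With $\kappa_n=\frac14+\kappa\theta_n$ we therefore have, for $n>c$,
\be\label{eq:x}
1\le x_n:=\frac{w_n}{w_{n-1}}\le1+\frac{\kappa_n}n,\qquad x_n=1+\frac{\kappa_n}n\quad\text{if }n\le|j|.
\ee
Moreover, $0\le\kappa_n-\kappa_{n+1}\le1$, and $w_n/w_m\lesssim(n/m)^{1/4}$ for $n\le m$.

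The next estimate is the central one. For positive frequencies it uses \eqref{eq:volterra}, and thus the absence of radiation.

\begin{proposition}\label{prop:linear}
There are absolute constants $j_0$ and $C$ such that the following holds. If $J\ge j_0$ and $q:\Z\to[0,\infty)$ vanishes for $|j|<J$, then for all $n>c$,
\[
[u_n]_{w_nq}\le C[u_c]_{w_cq}+C\sum_{m>c}\min\{J^{-1/6},m^{-1/4}\}\,[F_m]_{w_mq}.
\]
The same holds with $\Delta_hu$ and $\Delta_hF$ in place of $u$ and $F$.
\end{proposition}

\begin{proof}
All constants in this proof are absolute. Fix $j$ with $|j|\ge j_0$, let $\lam\in[j-2,j+2]$, and write $w_n=w_n(j)$. We shall find smooth functions of $\lam$ such that
\be\label{eq:rep}
u_n^j=A_n(D)u_c^j+\sum_{m>c}B_{nm}(D)F_m^j,
\ee
\be\label{eq:AB}
\frac{w_n}{w_c}\big(|A_n|+|A_n'|\big)\lesssim1,\quad\frac{w_n}{w_m}|B_{nm}|\lesssim\min\{|j|^{-1/3},m^{-1/2}\},\quad\frac{w_n}{w_m}|B_{nm}'|\lesssim1.
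\ee
The proposition then follows from Lemma \ref{lem:norms}(ii), used for $B_{nm}$ with $\alpha=1/T=\min\{J^{-1/3},m^{-1/2}\}$. Note that \eqref{eq:rep} commutes with $\Delta_h$.

\emph{Step 1: a maximum principle.} Let $\cJ=\{n:c<n<n_*\}$ with $n_*\le\infty$, let $v_n\ge v_*\ge1$, and let $g$ be the inverse of the restriction of $H+v$ to $\cJ$. Then $g_{nm}\ge0$, and \eqref{eq:sob} gives $g_{mm}\lesssim\min\{v_*^{-1},m^{-1/2}\}$. If $h>0$ and $(H+v)h\ge0$ on $\cJ$, the maximum principle gives
\be\label{eq:max}
g_{nm}\le g_{mm}\frac{h_n}{h_m},\qquad(c+1)g_{n,c+1}\le\frac{h_n}{h_c},\qquad n_*g_{n,n_*-1}\le\frac{h_n}{h_{n_*}}.
\ee
If $n_*=\infty$, the last bound is omitted and the others follow by exhaustion. If $\tilde v\ge v+1$, the corresponding inverse satisfies $0\le\tilde g\le g$ and $\tilde g^2\le g$ entrywise, because $g=\tilde g+\tilde g(\tilde v-v)g$. So if $\tilde v$ depends on $\lam$ with $\partial_\lam\tilde v=\pm1$, then $g$ dominates both $\tilde g$ and $|\partial_\lam\tilde g|$.

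\emph{Step 2: $j<0$.} Take $n_*=\infty$, $v=|j|-3$ and $\tilde v=-\lam$. Put $A_n=(c+1)\tilde g_{n,c+1}$ and $B_{nm}=\tilde g_{nm}$, with $\tilde g_{nm}=0$ for $m\le c$. Then $G_{nm}=\tilde g_{nm}+A_nG_{cm}$, so \eqref{eq:rep} follows from Lemma \ref{lem:nonrad}(i). Define $h$ by $h_{n-1}/h_n=(n+|j|+\frac14)/n$. Then
\[
\frac{((H+v)h)_n}{h_n}=n-\frac94-\frac{(n+1)^2}{n+|j|+5/4}\ge0,\qquad n\ge3,\quad|j|\ge18,
\]
and $w_nh_n$ is nonincreasing by \eqref{eq:x}. Use \eqref{eq:max} with this $h$ for $A_n$ and for $n\ge m$, and with the constant sequence for $n<m$. This gives \eqref{eq:AB}.

\emph{Step 3: $j>0$, outer sites.} Put
\[
e_n=3n+\kappa_n+\frac{n^2}{n+\kappa_n}\ge4n.
\]
For $c<n\le j$ we have $e_n=n(2+x_n+x_n^{-1})$. The increments of $n^2/(n+\kappa_n)$ lie in $[0,2]$, so $e_{n+1}\ge e_n+2$. Let $n_*$ be the smallest $n>c$ with $e_n\ge j-j^{1/3}$. We claim that
\be\label{eq:K}
\frac{w_n}{w_m}|K_{nm}|\lesssim(\lam+m)^{-1/2},\qquad n_*\le n<m.
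\ee
Apply Lemma \ref{lem:sonin} to $y_n=K_{nm}$. Since $S_{m-1}=1$,
\[
S_n\lesssim\Big(\frac{\lam+n}{\lam+m}\Big)^{1/2},\qquad n<m.
\]
If $n\ge\lam$, this gives $|y_n|\lesssim\lam^{-1/2}(nm)^{-1/4}$, and \eqref{eq:K} follows. For $n<\min\{\lam,m\}$ we have $S_n\le s^2$ with some $s\asymp(\lam/(\lam+m))^{1/4}$, and also $w_n/w_m\lesssim s$. If in addition $n\ge\lam/4$, then \eqref{eq:S} gives $|y_n|\le s\lam^{-1/2}$, and \eqref{eq:K} follows again.

Now let $n<\lam/4$ and $m'=\min\{m,\lceil\lam/4\rceil\}$. Define $\zeta_k\ge1$ by $\zeta_k+\zeta_k^{-1}=\lam/k-2$ for $k\le\lam/4$, and put $\zeta_k=1$ otherwise. Then $k\zeta_k\ge\lam/4$, and $\zeta_k\ge1+\lam^{-1/2}$ for $k\le\lam/4-1$. For $k\le\lam/4$,
\[
S_{k-1}=k^2(y_{k-1}+\zeta_ky_k)(y_{k-1}+\zeta_k^{-1}y_k),
\]
while $S_{k-1}\ge k^2(|y_{k-1}|-|y_k|)^2$ for $k>\lam/4$. In both cases $S_{k-1}\le s^2$ implies $|y_{k-1}|\le\zeta_k|y_k|+s/k$. Iterating from $k=m'$, where $|y_{m'}|\le s\lam^{-1/2}$, we obtain
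\[
|y_n|\le\Big(|y_{m'}|+\frac{4s}\lam\sum_{n<k\le m'}\prod_{k<l\le m'}\zeta_l^{-1}\Big)\prod_{n<k\le m'}\zeta_k\lesssim s\lam^{-1/2}\prod_{n<k\le m'}\zeta_k.
\]
Since $w_{m'}/w_m\lesssim s$, it remains to show that $\prod_{n<k\le m'}\zeta_k/x_k\lesssim1$. The inequality $\zeta_k>x_k$ requires $e_k<\lam$. This holds for only $O(\lam^{1/3})$ values $k\ge n_*$, and for them
\[
k\zeta_k\Big(1-\frac{x_k}{\zeta_k}\Big)^2\le k\big(\zeta_k+\zeta_k^{-1}-x_k-x_k^{-1}\big)=\lam-e_k\lesssim\lam^{1/3}.
\]
Thus $\zeta_k/x_k\le1+C\lam^{-1/3}$, and \eqref{eq:K} is proved.

Differentiating the recursion gives $K_{nm}'=\sum_{n<k<m}K_{nk}K_{km}$. So \eqref{eq:K} implies $(w_n/w_m)|K_{nm}'|\lesssim1$. By \eqref{eq:volterra}, for $n\ge n_*$ we may take $A_n=0$ and $B_{nm}=\id_{m>n}K_{nm}$.

\emph{Step 4: $j>0$, inner sites $c<n<n_*$.} Conjugation by $(-1)^n$ turns $\lam-H$ into $H+\tilde v$ with $\tilde v_n=\lam-4n-2$. Take $v_n=j-4n-5$ and $h=1/w$ in Step 1. On $\cJ$ we have $v_n\ge j^{1/3}-5$ and
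\[
\frac{((H+v)h)_n}{h_n}=j-4-2n-nx_n-\frac{n+1}{x_{n+1}}\ge j-e_n-6\ge0.
\]
Solving the equations on the finite set $\cJ$ gives
\[
u_n^j=\pm(c+1)\tilde g_{n,c+1}(D)u_c^j+\sum_{m\in\cJ}\pm\tilde g_{nm}(D)F_m^j\pm n_*\tilde g_{n,n_*-1}(D)u_{n_*}^j.
\]
Insert the formula of Step 3 for $u^j_{n_*}$. Then \eqref{eq:max} yields \eqref{eq:AB}.
\end{proof}

As a first application we improve Lemma \ref{lem:decay}.

\begin{lemma}\label{lem:H1}
For $n\ge3$ we have $[u_n]_{\jb j}\lesssim n^{-1/4}$.
\end{lemma}

\begin{proof}
Take $c=2$ and $\Lambda=0$, so that $w_n=\gamma_n$. By \eqref{eq:ubounds}, $Z_h=\sup_{n\ge3}\gamma_n[\Delta_hu_n]$ is finite. Lemmas \ref{lem:decay} and \ref{lem:norms}(i) give $[\Delta_hF_m]\lesssim m^{-7/9}[\Delta_hu_m]$, and $[\Delta_hu_2]\lesssim1$. We estimate the blocks $|j|<J$ by the first bound in \eqref{eq:decay} and the others by Proposition \ref{prop:linear}:
\[
Z_h\le C_J+CZ_h\sum_{m\ge3}\min\{J^{-1/6},m^{-1/4}\}m^{-7/9}.
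\]
Since $\frac14+\frac79>1$, the sum tends to zero as $J\to\infty$. Hence $Z_h\lesssim1$, and $h\to0$ gives $[\dot u_n]\lesssim n^{-1/4}$. Lemma \ref{lem:norms}(ii) handles the blocks $|j|\ge3$, and \eqref{eq:decay} the remaining ones.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We shall use \eqref{eq:nonrad} with $\beta(\lam)=\beta_0(\lam/\mu)$, where $\beta_0\in C_c^\infty(\frac74,\frac94)$ is fixed and equals one near $2$. First we compute the contribution of finitely many sites. Fix also $\chi_*\in C_c^\infty(-\frac65,\frac65)$ equal to one on $[-\frac98,\frac98]$.

\begin{lemma}\label{lem:head}
Let $c\ge2$. For large $\mu$, with constants that also depend on $c$,
\be\label{eq:data}
\|D^cu_c\|_\infty+\|(1-\chi_*(D/\mu))D^{c+1}u_c\|_\infty\lesssim a,\qquad\|\chi(4D/\mu)u_0\|_\infty\lesssim\frac1\mu,
\ee
and for all $t$,
\be\label{eq:head}
\frac{a^2}\mu|u_1(t)|^{2\sigma-1}\lesssim\Big|\sum_{n=0}^c(\beta L_n)(D)F_n(t)\Big|+\frac a\mu.
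\ee
\end{lemma}

\begin{proof}
Let $\cP_n$ denote any fixed polynomial in finitely many $u_k,\bar u_k$ with $k\ge n$. By the equation, $D\cP_{n+1}=\cP_n$ for $n\ge1$. Also $\cP_1=O(1)$ and $D\cP_1=O(a)$. Induction and the chain rule give
\begin{align}
D^nu_n&=(-1)^nn!\,u_0+\cP_1,&&n\ge1,\label{eq:Dn}\\
D^nF_n&=\cP_2u_0+\cP_2\bar u_0+\cP_1,&&n\ge2.\label{eq:DnF}
\end{align}

Fix $t_0$ and put
\[
b=u_0(t_0),\quad z=u_1(t_0),\quad\nu=|b|^{2\sigma}-1=\mu(1+O(a^{-2})),\quad\tau=\nu(t-t_0).
\]
We write $\OO(\delta)$ for a function bounded by $C\delta\jb\tau^C$ on $\R$. Integration in $t$ from $t_0$ turns $\OO(\delta)$ into $\OO(\delta/\mu)$. Thus $\cP_1=\mathrm{const}+\OO(a/\mu)$ and $\cP_2=\mathrm{const}+\OO(1/\mu)$. If $M$ ranges over a bounded subset of $C_c^\infty$, then $M(D/\mu)\OO(\delta)$ is $O(\delta)$ at $t_0$. Call a finite linear combination of the functions $\tau^k\E^{\I l\tau}$ with integers $k\ge0$, $l\ge-1$ \emph{nonresonant}. Such functions are annihilated by $\beta(D)$.

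\emph{The site $0$.} With $I=|u_0|^2$ we have
\be\label{eq:site0}
(D+\nu)u_0=-(I^\sigma-|b|^{2\sigma})u_0-u_1,\qquad\dot I=2\re(\I\bar u_0u_1).
\ee
Hence $I-|b|^2=\OO(a/\mu)$ and $I^\sigma-|b|^{2\sigma}=\OO(1/a)$. So $(D+\nu)u_0=\OO(1)$, and
\be\label{eq:u0}
u_0=b\E^{\I\tau}+\OO(1/\mu),\qquad Du_0=-\nu b\E^{\I\tau}+\OO(1).
\ee
Since $t_0$ is arbitrary, \eqref{eq:Dn} and \eqref{eq:u0} prove \eqref{eq:data}.

Inserting \eqref{eq:u0} and $u_1=z+\OO(a/\mu)$ into \eqref{eq:site0}, we find $\dot I=2\re(\I\bar bz\E^{-\I\tau})+\OO(a^2/\mu)$. Consequently $I^\sigma-|b|^{2\sigma}=r(\tau)+\OO(1/\mu)$, where $r$ is a combination of $1$ and $\E^{\pm\I\tau}$ with coefficients $O(1/a)$. Thus $(D+\nu)u_0$ is nonresonant up to $\OO(a/\mu)$. Now
\[
\beta(D)F_0=\beta(D)\frac{1-D}{D+\nu}(D+\nu)u_0-\beta(D)u_1,
\]
so $\beta(D)F_0(t_0)=O(a/\mu)$.

\emph{The sites $2\le n\le c$.} By \eqref{eq:DnF} and \eqref{eq:u0}, $D^nF_n$ is nonresonant up to $\OO(a/\mu)$. Applying the multiplier $\beta(\lam)L_n(\lam)\lam^{-n}$ gives $(\beta L_n)(D)F_n(t_0)=O(a/\mu)$.

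\emph{The site $1$.} Here $\dot u_1=\I u_0+\cP_1$. Hence, with a constant $z'=O(1)$,
\[
y:=u_1-z=\frac b\nu(\E^{\I\tau}-1)+\frac{z'\tau}\nu+\OO(a/\mu^2)=\OO(a/\mu).
\]
Expand the polynomial $F(z+y)$ in $y$ and $\bar y$. The terms of degree at least three are $\OO(a^3/\mu^3)=\OO(a/\mu^2)$. The other terms are nonresonant up to $\OO(a/\mu^2)$, except for the one containing $\bar y^2$. Since $L_1(\lam)=1-\lam$, we obtain
\[
(\beta L_1)(D)F_1(t_0)=(1-2\nu)\binom\sigma2z^{\sigma+1}\bar z^{\sigma-2}\frac{\bar b^2}{\nu^2}+O(a/\mu).
\]
The first term has modulus $\asymp|z|^{2\sigma-1}a^2/\mu$, because $\sigma\ge2$. This proves \eqref{eq:head}.
\end{proof}

The remaining sites cannot cancel this contribution.

\begin{lemma}\label{lem:tail}
There is an integer $c$, depending only on $\sigma$ and $R$, such that for large $\mu$,
\[
\Big[\sum_{m>c}(\beta L_m)(D)F_m\Big]\lesssim\frac{a^{5/4}\log\mu}\mu.
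\]
\end{lemma}

\begin{proof}
Let $c\ge8$, to be chosen, and let $\mu$ be large in terms of $c$. Put $N=3\mu$, $Q=\mu^ca^{-5/4}$ and, for $0\le\Lambda\le N$,
\[
q(j)=\jb j\,Q^{\min\{|j|,\Lambda,3\mu/2\}/(3\mu/2)},\qquad Y(\Lambda)=\sup_{n>c}[u_n]_{w_nq}.
\]
By Lemma \ref{lem:H1}, $Y(\Lambda)$ is finite and $Y(0)\lesssim1$. The weights for two values of $\Lambda$ have a ratio which tends to one, uniformly in $n$ and $j$, as these values approach each other. So $Y$ is continuous.

\emph{Step 1: $[u_c]_{w_cq}\lesssim1$ with a constant independent of $c$.} Recall that $w_c=\gamma_c$. For $|j|\le\mu/\log^2\mu$ we have $q\le2\jb j$, and Lemma \ref{lem:H1} applies. For $\mu/\log^2\mu<|j|\le5\mu/4$ we have $q\le\jb jQ^{5/6}$. By \eqref{eq:data} and Lemma \ref{lem:norms}, these blocks contribute at most
\[
C_c\,aQ^{5/6}(\mu/\log^2\mu)^{1-c}\le C_c\,\mu^{5/4-c/6}(\log\mu)^{2c}.
\]
In the same way, the bound on $D^{c+1}u_c$ shows that the blocks $|j|>5\mu/4$ contribute at most $C_c\,aQ\mu^{-c}=C_c\,a^{-1/4}$. Both quantities tend to zero as $\mu\to\infty$.

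\emph{Step 2: $Y(N)\lesssim1$.} Lemma \ref{lem:norms}(iii) applies to $W=V_mq/\jb j$. Since $\sigma\ge2$, it gives
\be\label{eq:Fm}
[F_m]_{w_mq}\lesssim\gamma_m^{-2\sigma}Y^{2\sigma+1}\lesssim m^{-1}Y^{2\sigma+1},\qquad m>c.
\ee
Estimate the blocks $|j|<j_0$ by Lemma \ref{lem:H1} and the others by Proposition \ref{prop:linear}. We obtain
\[
Y(\Lambda)\le C_1+C_2c^{-1/4}Y(\Lambda)^{2\sigma+1},\qquad Y(0)\le C_1,
\]
with $C_1,C_2$ depending only on $\sigma$ and $R$. Now fix $c$ so that $C_2c^{-1/4}(2C_1)^{2\sigma+1}<C_1$. By continuity, $Y(N)\le2C_1$.

\emph{Step 3: summation.} Take $\Lambda=N$. Only blocks with $3\mu/2\le j\le3\mu$ are relevant for $\beta$. For them $\kappa=j$ and $q=\jb jQ$. As $j\le N$, we have $j\theta_k\ge j-k$, so \eqref{eq:x} gives $x_k\ge j/k$ for $c<k\le j$. Thus
\be\label{eq:wlow}
w_m(j)\ge\frac{j^{m-c}}{m!},\qquad c<m\le j.
\ee
Let $|\lam-j|\le2$. If $m\le j/4-1$, all zeros of $L_m$ lie in $(0,\lam)$. Hence $|L_m|+|L_m'|\lesssim j^m/m!$, and
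\[
\frac{|L_m|+|L_m'|}{w_mq}\lesssim\frac{\mu^{c-1}}Q=\frac{a^{5/4}}\mu.
\]
If $m>j/4-1$, then \eqref{eq:wlow} at $\lfloor j/4\rfloor$ and Stirling's formula give $w_m\gtrsim\mu^{-C}(4\E)^{j/4}m^{1/4}$. On the other hand,
\[
m^{1/4}|L_m|+m^{-1/4}|L_m'|\lesssim\mu^C\E^{j/2}.
\]
This follows from \eqref{eq:lag} for $m\le\lam+1$, and then from Lemma \ref{lem:sonin} and \eqref{eq:lag} for larger $m$. Since $(4\E)^{1/4}>\E^{0.59}$, Lemma \ref{lem:norms}(ii) applies to these blocks with $\alpha=C\E^{-\mu/10}m^{-1/2}$ and $T=m^{1/2}$. Together with \eqref{eq:Fm}, the two cases give
\[
\big[(\beta L_m)(D)F_m\big]\lesssim\frac1m\Big(\frac{a^{5/4}}\mu\id_{m\le\mu}+\E^{-\mu/10}m^{-1/4}\Big).
\]
Summing over $m>c$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:small}
For every $n\ge1$ we have $\|u_n\|_\infty\to0$ as $\omega\to\infty$, uniformly over all limit trajectories of all solutions satisfying \eqref{eq:ball}.
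\end{proposition}

\begin{proof}
By \eqref{eq:nonrad}, \eqref{eq:head}, Lemma \ref{lem:tail} and Lemma \ref{lem:norms}(i),
\[
\sup_s\big\||u_1|^{2\sigma-1}\big\|_{L^2(s,s+1)}\lesssim a^{-3/4}\log\mu\to0.
\]
Since $Du_1=-u_0+O(1)$, the function $\chi(4D/\mu)u_1$ differs from $u_1$ by $O(a/\mu)$, and by \eqref{eq:data} its derivative is $O(1)$. Hence $\|u_1\|_\infty\to0$.

Suppose the claim holds for $u_1,\dots,u_n$. Apply $\chi(D/\lam)$, with $\lam$ fixed, to the equation at the site $n$. If $n=1$, use also that $\chi(D/\lam)u_0=O(1/\mu)$ by \eqref{eq:data}. It follows that $\|\chi(D/\lam)u_{n+1}\|_\infty\to0$. Moreover, $\|P_\lam u_{n+1}\|_\infty\lesssim\|\dot u_{n+1}\|_\infty/\lam\le C_n/\lam$. As $\lam$ is arbitrary, the claim holds for $u_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Lemma \ref{lem:apriori}, $|\psi_0|^2\ge I_0$ for all $t$, and $\eta=\psi-\Phi(\psi_0)$ satisfies $\|\eta(t)\|_{\ell^2}\lesssim1$. Let $n_0\in\N$ and $0<\delta<1$. If $\omega$ is large in terms of $n_0$ and $\delta$, then Proposition \ref{prop:small} and \eqref{eq:sol} give a time $T$ such that
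\[
|\eta_n(t)|\le\delta,\qquad1\le n\le n_0,\quad t\ge T.
\]
Otherwise some limit trajectory would contradict the proposition at $t=0$.

Write $|\eta|^{2\sigma+1}=|\eta|^{2\sigma-3}|\eta|^4$, where $2\sigma-3\ge1$, and treat $n\le n_0$ and $n>n_0$ separately. For $t\ge T$ this gives
\[
\big\||\eta|^{2\sigma+1}\big\|_{\ell^2}\lesssim\big(n_0^{1/2}\delta+n_0^{-1/2}\big)\|\eta\|_{\ell^\infty_{1/8}}^4.
\]
By \eqref{eq:boot}, on every interval $[T,T']$,
\[
\|\eta\|_X\le C+C\big(n_0^{1/2}\delta+n_0^{-1/2}\big)\|\eta\|_X^4,
\]
where $C$ depends only on $\sigma$ and $R$ and also bounds $\|\eta(T)\|_{\ell^2}$. Choose first $n_0$ large, then $\delta$ small, and then $\omega_R$ large. By continuity in $T'$, $\|\eta\|_X\le2C$ on $[T,\infty)$. Lemma \ref{lem:scat} shows that $\psi$ resolves.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
The free wave in \eqref{eq:resolve} tends weakly to zero and has constant norm. Compactness therefore forces $\psi_+=0$, so the distance from $\psi(T)$ to the circle $\{\E^{\I\vartheta}\phi_{\omega_+}\}$ tends to zero. By Lemma \ref{lem:apriori}, $\omega_+\asymp\omega$ is large. Apply \eqref{eq:orbital} to the solution $t\mapsto\overline{\psi(T-t)}$, multiplied by a suitable phase, and let $T\to\infty$. It follows that $\psi(0)$ lies on this circle.
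\end{proof}

\end{document}
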